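\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\note}[1]{\medskip\noindent\textit{#1.}\hspace{2mm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bdw}{\partial\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\nn}{\mathbf n}

\begin{document}
\title[A sharp criterion for $\sigma$-moderate solutions]{Positive solutions of $\Delta u=f(u)$ with convex absorption: a sharp criterion for $\sigma$-moderateness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35J61, 35J67; Secondary 31B25, 31B35}
\keywords{Nonlinear elliptic equations, boundary trace, $\sigma$-moderate solutions, Keller--Osserman condition}

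\begin{abstract}
To every convex function $f$ satisfying the Keller--Osserman condition we attach an explicit exponent $q_*(f)\in[1,\infty]$. Let $\Omega\subset\R^N$ be a bounded $C^2$ domain and $q_c=(N+1)/(N-1)$. If $q_*(f)<q_c$, we prove that every positive solution of $\Delta u=f(u)$ in $\Omega$ is $\sigma$-moderate. If $q_*(f)>q_c$, we construct a positive solution which dominates no positive moderate solution. This answers the question of Dynkin and Kuznetsov for general convex absorption, apart from one borderline value. The affirmative part covers weakly superlinear terms such as $u\log^\alpha(1+u)$, $\alpha>2$. The negative part covers some smooth doubling nonlinearities.
\end{abstract}
\maketitle

\section{Introduction}
We study the positive solutions of
\begin{equation}\label{eq}
-\Delta u+f(u)=0
\end{equation}
in a bounded domain $\Omega\subset\R^N$, $N\ge2$, of class $C^2$. The function $f$ is convex on $[0,\infty)$, vanishes only at $0$, is nonnegative, and satisfies the Keller--Osserman condition. For convex $f$ this condition can be written
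\[
\ell(t):=\int_t^\infty\frac{ds}{\sqrt{sf(s)}}<\infty\qquad(t>0).
\]
Nothing else is assumed on $f$. All solutions considered are nonnegative.

A solution is \emph{moderate} if it has a harmonic majorant. It is then determined by a bounded measure on $\bdw$. A solution is \emph{$\sigma$-moderate} if it is the limit of an increasing sequence of moderate solutions. Dynkin and Kuznetsov \cite{DK,D1} showed, for a class of convex nonlinearities, that $\sigma$-moderate solutions are determined by their fine boundary trace. The classification of all positive solutions was thereby reduced to one question: \emph{is every positive solution $\sigma$-moderate?}

For $f(u)=u^q$ the answer is affirmative. When $q<q_c=(N+1)/(N-1)$ this follows from work of Le Gall \cite{LG} and of Marcus and V\'eron \cite{MV2}. In the supercritical range it was proved by Mselati \cite{Ms} for $q=2$, and by Dynkin \cite{D2} for $q\le2$ with the help of the capacitary estimates of \cite{MV3}. Marcus and V\'eron \cite{MV4} constructed the precise trace for all $q\ge q_c$ and proved uniqueness among $\sigma$-moderate solutions. The case $q>2$, which they left open, was settled by Marcus \cite{M}.

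For other nonlinearities the closest work is that of Ancona and Marcus \cite{AM}. They work in Lipschitz domains and assume that all positive solutions obey
\begin{equation}\label{hardy}
f(u)/u\le C\dist(x,\bdw)^{-2},
\end{equation}
so that the Martin theory of \cite{An} applies to $-\Delta+f(u)/u$. They prove that $u$ dominates a positive moderate solution, provided its Martin measure is not singular with respect to a certain capacity. We know of no published result deciding the question for general convex $f$, and of no counterexample in a smooth domain.

We show that both answers occur, and we locate the threshold between them.

\note{Notation 1.1}
\begin{description}
\item[a] Put $n=N-1$, so that $q_c=1+2/n$. Put $\rho(x)=\dist(x,\bdw)$, $\Omega'_\beta=\{x\in\Omega:\rho(x)>\beta\}$ and $\Sigma_\beta=\partial\Omega'_\beta$. The inner unit normal at a boundary point $y$ is $\nn_y$.
\item[b] Put $V(t)=f(t)/t$ and $M(t)=\sqrt{V(t)}$. Both are nondecreasing and tend to infinity.
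\item[c] For $q>1$, the set of \emph{$q$-records} of $f$ is
\[
E_q=\{t\ge1:\ s^{-q}f(s)\le t^{-q}f(t)\ \text{ for all } s\in[1,t]\}.
\]
It is closed, and it decreases as $q$ increases.
\item[d] With $\inf\emptyset=\infty$, put
\[
q_*(f)=\inf\Big\{q>1:\ \sup_{t\in E_q}\ell(t)M(t)<\infty\Big\}.
\]
\end{description}

The product $\ell(t)M(t)$ compares two lengths. The first is the distance over which a solution of size $t$ blows up. The second, $1/M(t)$, is the distance over which absorption affects it. The product is large when $f$ is nearly linear on a long range of values above $t$.

\begin{theorem}\label{main}
{\rm(i)} If $q_*(f)<q_c$, then every positive solution of \eqref{eq} in $\Omega$ is $\sigma$-moderate.

{\rm(ii)} If $q_*(f)>q_c$, then there is a positive solution of \eqref{eq} in $\Omega$ which dominates no positive moderate solution. In particular it is not $\sigma$-moderate.
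\end{theorem}

The borderline case $q_*(f)=q_c$ is not decided here. It plays no role in the first part of the next statement, which follows at once from the theorem. A compact set $K\subset\bdw$ is \emph{removable} if $0$ is the only solution vanishing on $\bdw\setminus K$.

\begin{corollary}
{\rm(i)} All positive solutions are $\sigma$-moderate, in every bounded $C^2$ domain of every dimension, if and only if $q_*(f)=1$.

{\rm(ii)} If $q_*(f)<q_c$, a compact set is removable if and only if it carries the trace of no positive moderate solution. If $q_*(f)>q_c$, this equivalence is false.
\end{corollary}

If $\liminf_{t\to\infty}tf'(t)/f(t)>1$, then $\ell M$ is bounded on $[1,\infty)$. If $f(t)=o(t^q)$, then $E_q$ is bounded. Hence $q_*(f)=1$ whenever $tf'(t)/f(t)$ has a limit in $[1,\infty]$. This includes the powers, the exponentials, and $t\log^\alpha(1+t)$ with $\alpha>2$, for which \eqref{hardy} is false. On the other hand, every $Q\in(1,\infty)$ equals $q_*(f)$ for some doubling $f\in C^\infty(0,\infty)$; see Section 6. Thus the question has a negative answer even in a ball.

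For subcritical growth we obtain uniqueness in terms of the ordinary trace. Let $\mathcal S(u)$ be the closed set of points $y\in\bdw$ such that
\[
\limsup_{\beta\to0}\int_{\Sigma_\beta\cap B(y,r)}u\,dS=\infty\qquad\text{for all }r>0 .
\]
Outside $\mathcal S(u)$ the measures $u\,dS|_{\Sigma_\beta}$ converge vaguely to a Radon measure $\mu(u)$; see \cite[Ch.~3]{MV5}.

\begin{corollary}\label{rough}
If $f(t)\le Ct^q$ for $t\ge1$, with some $q<q_c$, then a positive solution is uniquely determined by the couple $(\mu(u),\mathcal S(u))$.
\end{corollary}

The main difficulty in part (i) is that \eqref{hardy} is not available. Harnack's inequality may then fail, and estimates which are sharp up to a constant in the distance lose unbounded factors in the solution. We compensate by working with finite sums of translates.

Several ingredients have earlier sources. Translations, and the convex extrapolation of Section 3, were used in uniqueness proofs by Marcus and V\'eron \cite{MV1,MV2}. The idea of extracting a moderate solution from the boundary measure of $-\Delta+V(u)$ is due to Marcus \cite{M}; see also \cite{AM}. Our Harnack inequality is related to the interior inequality of Julin \cite{J} and to the Carleson estimate \cite{CFMS}. The energy estimate of Section 5 is of Hedberg--Wolff type \cite{HW}.

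The paper is organized as follows.\\
\emph{Section 2} contains barriers and a Harnack inequality which holds up to a translation.\\
\emph{Section 3} shows that a solution is $\sigma$-moderate once it is comparable to the envelope of its moderate minorants.\\
\emph{Sections 4 and 5} prove this comparability, for bounded and for unbounded $E_q$ respectively. Theorem \ref{main}(i) is the union of Theorems \ref{sub} and \ref{sup}.\\
\emph{Section 6} contains the proof of Theorem \ref{main}(ii).

\section{Barriers and a Harnack inequality}
In this section $D$ is $\Omega$ or one of the domains $\Omega'_\beta$ with $\beta$ small, and $\rho_D$ is the distance to $\partial D$. Constants are uniform in $\beta$, and all radii are small in terms of $\Omega$.

Convexity gives
\begin{equation}\label{cvx}
f(a)+f(b)\le f(a+b),\qquad Cf(a)\le f(Ca),\qquad 2f(a)-f(b)\le f(2a-b),
\end{equation}
for $a,b\ge0$ and $C\ge1$, with $b\le2a$ in the last inequality. In particular, sums of supersolutions, and their multiples by $C\ge1$, are supersolutions. A solution which vanishes on part of the boundary extends by zero across that part as a subsolution.

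The first lemma is the estimate of Keller \cite{Ke}.

\begin{lemma}\label{KO}
Let $w\ge0$ be a continuous subsolution in $\bar B(x,R)$, with $w(x)\ge T>0$ and $\max w=T'$. Then
\[
R\le C\Big(\frac1{M(T)}+\int_T^{T'}\frac{dt}{tM(t)}\Big)\le C\Big(\frac1{M(T)}+\ell(T)\Big).
\]
\end{lemma}
\begin{proof}
The radial solution $g$ with $g(0)=T$ satisfies $g''\ge f(g)/N$, whence $g'^2\ge\frac2N\int_T^gf$. By comparison, $g$ exists on $[0,R]$ and $g(R)\le T'$. Now $\int_T^tf$ is at least $(t-T)f(T)$ for $t\le 2T$, and at least $\frac t2f(\frac t2)$ for $t\ge2T$. Integration gives the result.
\end{proof}

Let $\tau$ be the inverse function of $\ell$. Since $1/M(T)\le 2\ell(T/2)$, a solution $w$ vanishing on $\bdw\setminus F$, with $F$ compact, satisfies
\begin{equation}\label{upper}
w(x)\le2\tau\big(\dist(x,F)/C\big)\qquad\text{near }F.
\end{equation}
At a positive distance from $F$ we have $w\le C\rho$, uniformly in $w$, because $w$ is bounded there and subharmonic. The same holds in $\Omega'_\beta$. Consequently families of solutions are precompact, and vanishing on an open part of the boundary is preserved under limits.

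\note{Notation 2.1}
\begin{description}
\item[a] For $0<a\le b\le\infty$ put
\[
\Psi_r(a,b)=\int_a^b\frac{dt}{t\,(1+rM(t))}.
\]
Note that $\Psi_r(a,\lambda a)\le\log\lambda$.
\item[b] Fix a radius $R_0$ for the interior ball condition. For $y\in\bdw$ put
\[
P_y(x)=\frac{R_0^2-|x-y-R_0\nn_y|^2}{2R_0|x-y|^N},\qquad r_y(x)=P_y(x)^{-1/n}
\]
in $B(y+R_0\nn_y,R_0)$, and $r_y=\infty$ elsewhere.
\end{description}
The function $P_y$ is harmonic in that ball. Direct computation gives $P_y\le|x-y|^{-n}$ and $|\nabla P_y|\ge|x-y|^{-N}\ge r_y^{-N}$, and for small $r$,
\begin{equation}\label{incl}
B(y+\tfrac r4\nn_y,\tfrac r4)\subset\{r_y<r\}\subset B(y,r).
\end{equation}

\begin{lemma}\label{barrier}
Let $G>0$ be a solution of
\begin{equation}\label{ode}
(\log G)'=-n\big(M(G)+1/r\big)
\end{equation}
on an interval of $(0,\infty)$. For $T\ge0$, $p\in\R^N$ and $y\in\bdw$, the functions $(G(|x-p|)-T)_+$ and $(G(r_y(x))-T)_+$ are subsolutions where they are defined.
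\end{lemma}
\begin{proof}
Since $M(G)$ is nonincreasing in $r$, we have $(\log G)''\ge n/r^2$. Therefore
\[
G''+\frac NrG'\ge G\Big(n^2M(G)^2+\frac{n(n-1)M(G)}r\Big)\ge n^2f(G).
\]
As $G'<0$, the left side is at most $\Delta G(|x-p|)$. Since $P_y$ is harmonic,
\[
\Delta G(r_y)=n^{-2}r_y^{2N}|\nabla P_y|^2\,(G''+NG'/r_y)\ge f(G).
\]
Subtracting $T$ and taking the positive part preserves subsolutions.
\end{proof}

\begin{lemma}\label{annulus}
For every $\lambda\ge1$ there is $B(\lambda)$ with the following property. If $r/\lambda\le r_1<r_2\le\lambda r$ and $\Psi_r(T,T')\ge B(\lambda)$, there is a subsolution $g$ in $\{r_1\le|x-p|\le r_2\}$ which vanishes on the outer sphere and satisfies
\[
\lambda T\,\frac{r_2-|x-p|}r\le g\le T'.
\]
\end{lemma}
\begin{proof}
Solve \eqref{ode} with $G(r_2)=\lambda^2T$ and put $g=G(|x-p|)-G(r_2)$. As $s$ decreases from $r_2$ to $r_1$, the quantity $\Psi_r(T,G(s))$ grows at rate at most $n\lambda/r$. Hence $G\le T'$ if $B(\lambda)=2\log\lambda+n\lambda^2$. The lower bound follows from $-G'\ge nG(r_2)/r_2$.
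\end{proof}

\begin{lemma}\label{dich}
For every $B$ there is $K$ with the following property. Let $w$ be a solution in $D\cap B(y,Kr)$, continuous on the closure and zero on $\partial D\cap \bar B(y,Kr)$, with $w(y)>0$. Then at least one of the following holds.

{\rm(a)} There is $y'\in D\cap\bar B(y,Kr)$ such that $\Psi_r(w(y),w(y'))\ge B$.

{\rm(b)} $\rho_D(y)\ge5r$, and $rM(w)\le1$ in $B(y,5r)$.
\end{lemma}
\begin{proof}
Assume that (a) fails. Suppose that $rM(w(y_1))>1$ for some $y_1\in D\cap B(y,Kr/2)$. We may take $w(y_1)\ge w(y)$. Lemma \ref{KO} in $B(y_1,Kr/2)$ then gives $K\le C(1+B)$, which is false for large $K$.

Thus $rM(w)\le1$ in $D\cap B(y,Kr/2)$. Since (a) fails, $w\le e^{2B}w(y)$ there. If $\rho_D(y)<5r$, the boundary estimate for subharmonic functions gives $w(y)\le CK^{-1}e^{2B}w(y)$. This is also false for large $K$.
\end{proof}

\begin{proposition}\label{harnack}
There are constants $L,\Lambda$ with the following property. Let $x\in D$, and let $w$ be a solution in $D\cap B(x,2Lr)$, continuous on the closure and zero on $\partial D\cap\bar B(x,2Lr)$. Then there is a point $z$ such that
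\[
|z-x|\le Lr,\qquad B(z,2r)\subset D,\qquad w\ge w(x)/\Lambda\ \text{ in }B(z,r).
\]
\end{proposition}
\begin{proof}
Let $\Lambda\ge2$ be a Harnack constant on $B(0,2)$ for operators $-\Delta+W$ in $B(0,5)$ with $0\le W\le1$.

Suppose that $B(z,2s)\subset D$ and $w\ge T'$ in $B(z,s)$. Move $z$ away from $\partial D$, by at most $3s$, to a point $z'$ with $B(z',4s)\subset D$. A bounded number of applications of Lemma \ref{annulus} along this segment gives a constant $B_0$ such that
\begin{equation}\label{chain}
\Psi_s(T,T')\ge B_0\ \Longrightarrow\ w\ge T\ \text{ in }B(z',2s).
\end{equation}
Let $K$ correspond to $B=B_0+\log\Lambda$ in Lemma \ref{dich}, and put $L=K+3$.

We may assume $w(x)>0$. Put $r_j=2^{-j}r$. Let $H_j$ be the statement that the conclusion holds, with radius $r_j$, at every point $y\in\bar B(x,2L(r-r_j))$ where $w(y)\ge w(x)$. By uniform continuity, $H_j$ is true for large $j$, with $z=y$.

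Assume $H_{j+1}$, let $y$ be as in $H_j$, and apply Lemma \ref{dich} with radius $s=r_{j+1}$. In case (b), the linear Harnack inequality gives the conclusion with $z=y$. In case (a), apply $H_{j+1}$ at $y'$ and then \eqref{chain}. We obtain $w\ge w(y)$ in $B(z',2s)$, where $B(z',4s)\subset D$ and $|z'-y|\le(K+L+3)s=Lr_j$. Thus $H_j$ holds. The proposition is $H_0$.
\end{proof}

\section{The moderate envelope}
We recall some standard facts; see \cite{MV5}. Let $\mathbb P$ and $\mathbb G$ be the Poisson and Green operators of $\Omega$. A moderate solution $v$ satisfies $f(v)\rho\in L^1(\Omega)$ and
\begin{equation}\label{rep}
v+\mathbb G[f(v)]=\mathbb P[\nu],
\end{equation}
where the bounded measure $\nu$ is its trace. We write $v=u_\nu$. The trace vanishes on every open part of $\bdw$ on which $v$ vanishes.

If $v_1,v_2$ are moderate, the smallest solution above both is at most $v_1+v_2$, so it is moderate. Hence the moderate solutions below a given solution $u$ form an upward directed family. Its supremum $u^*$ is a solution, and is the limit of an increasing sequence from the family. Thus $u$ is $\sigma$-moderate if and only if $u=u^*$.

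\begin{proposition}\label{reduce}
If $u\le Cu^*$ for some constant $C$, then $u=u^*$.
\end{proposition}
\begin{proof}
Put $\e=1/(2C)$ and $s=u^*-\e(u-u^*)$. Then $s\ge u^*/2\ge\e u$. By convexity, $s$ is a supersolution. It suffices to show that every moderate solution $m\le u$ satisfies $m\le s$, for then $u^*\le s$.

Let $h$ be a harmonic majorant of $m$ and put $O=\{\e u<h\}$. The function $z=(m-s)_+$ is subharmonic, vanishes outside $O$, and satisfies $z\le(1+\e)(u-u^*)$.

Let $\{\Omega_j\}$ be a smooth exhaustion of $\Omega$, and put $O_j=O\cap\Omega_j$ and $\Gamma_j=O\cap\partial\Omega_j$. Let $w_j$ be the generalized solution of $\Delta w=V(u)w$ in $O_j$ with boundary data $u\chi_{\Gamma_j}$. Then $0\le w_j\le u$, and $w_j$ decreases to a solution $w$ of this linear equation in $O$.

Each $w_j$ is a subsolution of \eqref{eq}. It therefore lies below the solution of \eqref{eq} in $\Omega_j$ with data $\min(u,h/\e)$. These solutions decrease to a moderate solution below $u$. Hence $w\le u^*$ in $O$.

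Let $\omega_j$ be the harmonic measure of $O_j$ at a point $x\in O$. Then
\[
\frac{z(x)}{1+\e}\le\int_{\Gamma_j}(u-w)\,d\omega_j=(w_j-w)(x)+\mathbb G_{O_j}\big[V(u)(w_j-w)\big](x).
\]
Since $u\le h/\e$ in $O$, we have $\mathbb G_O[V(u)u](x)\le h(x)/\e$. By dominated convergence the right side tends to $0$. Thus $z=0$.
\end{proof}

\section{Nonlinearities of subcritical growth}
Throughout this section we assume that $f(t)\le Ct^q$ for $t\ge1$, with $1<q<q_c$. This holds whenever $E_q$ is bounded.

\begin{theorem}\label{sub}
Under this assumption every positive solution is $\sigma$-moderate.
\end{theorem}

Poisson integrals of bounded sets of measures are bounded in $L^p(\rho\,dx)$ for $p<q_c$. The terms $f(\cdot)\rho$ are therefore uniformly integrable. It follows that $u_\nu$ exists for every bounded $\nu\geq0$ and depends continuously on $\nu$ in the weak topology \cite{GV,MV5}. For the same reason, if $0\le\varphi_j\le u$ on $\Sigma_{\beta_j}$, $\beta_j\to0$ and $\varphi_j\,dS\rightharpoonup\nu$, the solutions in $\Omega'_{\beta_j}$ with data $\varphi_j$ converge to $u_\nu$. Hence $u_\nu\le u$ in this situation. In particular,
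\begin{equation}\label{dirac}
u_{k\delta_y}\le u\qquad\text{for all }y\in\mathcal S(u),\ k>0 .
\end{equation}

\subsection{A lower bound along a sequence of scales}
\begin{lemma}\label{lower}
There are a constant $C_1$ and a sequence $\e_j\to0$ with the following property. Let $y\in\bdw$, and let $v$ be a solution such that $v\ge u_{k\delta_y}$ for all $k$. Then, for every $\lambda\ge1$ and $j\ge j(\lambda)$,
\[
v\ge\tfrac12\lambda^{-n}\tau(C_1\lambda\e_j)\qquad\text{in }B(y+\lambda\e_j\nn_y,\lambda\e_j).
\]
\end{lemma}
\begin{proof}
Take $z=\log G$ as the independent variable in \eqref{ode}. With $M=M(e^z)$ and $\eta=rM/(1+rM)$, the equation has the equivalent forms
\begin{equation}\label{ode2}
-r'=\frac{\eta}{nM},\qquad -(\log r)'=\frac{1-\eta}n .
\end{equation}
Fix $a$ with $n<a<2/(q-1)$. In the region $r\le e^{-z/a}$, the function $\eta$ decays exponentially in $z$. Choose $z_1$ so that $(1-\eta)/n>1/a$ in this region for $z\ge z_1$.

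For $Z>z_1$ let $r_Z$ be the solution with $r_Z(Z)=e^{-Z/a}$. It lies above $e^{-z/a}$ on $[z_1,Z]$ and below it on $[Z,\infty)$. Therefore $r_Z$ increases with $Z$. Moreover $\int^\infty\eta\,dz<\infty$, so $r_Z^ne^z$ is bounded.

Let $G_Z$ be the corresponding solution of \eqref{ode}. The subsolution $(G_Z(r_y)-e^{z_1})_+$, extended by zero, is dominated by $\mathbb P[k\delta_y]$ for some $k$. By \eqref{rep}, the positive part of its difference with $u_{k\delta_y}$ is a subharmonic function below a Green potential, hence zero. So this subsolution lies below $v$.

By \eqref{ode2}, $r_Z(z)\le e^{-Z/a}+\ell(e^z)/n$ for $z\le Z$. Thus $r=\lim r_Z$ is a solution with $e^{-z/a}\le r(z)\le\ell(e^z)/n$ for $z\ge z_1$, and
\begin{equation}\label{low1}
v\ge e^z-e^{z_1}\qquad\text{in }\{r_y<r(z)\}.
\end{equation}

From now on $\eta$ refers to this solution. Put $\theta=(1-n/a)/2$. The lower bound on $r$ and \eqref{ode2} give $\int_{z_1}^z(\eta-\theta)\to\infty$. Hence there are $z_j\to\infty$ such that $\int_{z_j}^z(\eta-\theta)\ge0$ for all $z\ge z_j$. Since $1/M$ is nonincreasing,
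\[
nr(z_j)=\int_{z_j}^\infty\frac\eta M\,dz\ge\theta\,\ell(e^{z_j}).
\]

Put $\e_j=r(z_j)/4$, and define $z\le z_j$ by $r(z)=4\lambda\e_j$. Then $\int_z^{z_j}(1-\eta)=n\log\lambda=:b$. Using again the monotonicity of $1/M$,
\[
\ell(e^{z+b})\le\ell(e^{z_j})+\int_z^{z_j}\frac\eta M\le C_1\lambda\e_j .
\]
Thus $e^z\ge\lambda^{-n}\tau(C_1\lambda\e_j)$. The lemma follows from \eqref{low1} and \eqref{incl}.
\end{proof}

\subsection{Sums of translates}
The bounds of Lemma \ref{lower} and \eqref{upper} differ by a constant in the argument of $\tau$. Their ratio may be unbounded. We close the gap with translates of $v$. Some of these must be moved into the domain, and they are not supersolutions across their translated boundary. The defect is cancelled by means of the other translates.

\begin{proposition}\label{transl}
There is $R>0$ with the following property. Let $F\subset\bdw$ be a nonempty compact set of diameter at most $R$. Let $U$ and $v$ be solutions vanishing on $\bdw\setminus F$, such that $v\ge u_{k\delta_y}$ for all $y\in F$ and $k>0$. Then $U\le Cv$ for some constant $C$.
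\end{proposition}
\begin{proof}
\emph{Step 1: constants and coordinates.}
Take $C_1\ge2$ so large that Lemma \ref{lower} and \eqref{upper} both hold with this constant. Put $K=2C_1^2$ and $K_1=2KC_1^2$. Let $\e=\e_j$ with $j$ large.

There is a constant $L_2$ with the following property.

\smallskip\noindent(P) \emph{If $\zeta\in\bdw$, $\dist(\zeta,F)\ge L_2\e$ and $T=\sup_{\Omega\cap B(\zeta,\e)}v$, then $v\ge T'$ in a ball $B(z,\e)$, where $|z-\zeta|\le L_2\e$, $\rho(z)\ge4\e$ and $\Psi_\e(T,T')\ge B(2K)$.}

\smallskip\noindent
Indeed, apply Lemma \ref{dich} with $B=B(2K)+\log\Lambda$ at a point where $T$ is attained. Alternative (b) is excluded there. Then apply Proposition \ref{harnack}, with radius $2\e$, at the resulting point $y'$.

Put $K_2=L_2+K_1+2$ and $L_1=10K_2$. Choose $R$ so that, in suitable coordinates, $F\subset\{|x'|\le R\}$ and, for $|x'|,|x_N|<4R$, the domain is given by $x_N>\gamma(x')$ with $\gamma(0)=0$ and $|\nabla\gamma|\le1/(10L_1)$. Let $F'$ be the projection of $F$, and put
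\begin{gather*}
H(x)=x_N-\gamma(x'),\qquad d(x)=\dist(x',F'),\\
Z_i=\{x\in\Omega:\ |x'|<iR,\ |x_N|<R\},\qquad
D_\e=Z_2\setminus\{H\le K\e,\ d\le K_2\e\}.
\end{gather*}
Let $\mathcal L=(10\sqrt N)^{-1}\mathbb Z^N$, and define
\[
A(x)=\sum\big\{v(x+\e a):\ a\in\mathcal L,\ a_N\ge2,\ |a|\le L_1\big\}.
\]
This is a supersolution in a neighborhood of $\bar Z_3$. For $x\in\bar Z_3$ it satisfies
\begin{equation}\label{Aprop}
A(x)\ge\inf_{B(z,\e)}v\qquad\text{if }|z-x|\le(L_1-1)\e\text{ and }H(z)-H(x)\ge3\e .
\end{equation}

\emph{Step 2: raised translates.}
Let $\mathcal A$ be the set of $a\in\mathcal L$ with $|a'|\le K_1+1$ and $|a_N+K-1|\le1/4$. For $a\in\mathcal A$, the graph $\Gamma_a=\{H(x+\e a)=0\}$ lies in $\{0<H<K\e\}$. Put $v_a=v(\cdot+\e a)$ above $\Gamma_a$ and $v_a=0$ below. Since $d\ge K_2\e$ on $\Gamma_a\cap\bar D_\e$, the function $v_a$ is continuous in $\bar D_\e$.

Let $b_a$ be a solution of \eqref{eq} in the part of $Z_3$ below $\Gamma_a$, with continuous boundary values between $0$ and $A$, equal to $0$ on $\Gamma_a$ and to $A$ on $\bdw$. Extend it by zero above $\Gamma_a$. Then $0\le b_a\le A$. We claim that
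\begin{equation}\label{slope}
|\partial_\nn v_a|\le C_2|\partial_\nn b_a|\qquad\text{on }\Gamma_a\cap\bar D_\e,
\end{equation}
with $C_2\ge1$ independent of $j$.

Let $\xi\in\Gamma_a\cap\bar D_\e$. Property (P) applies at $\zeta=\xi+\e a$; let $T,T'$ be as there. Since $v$ is subharmonic, $|\partial_\nn v_a(\xi)|\le CT/\e$.

Let $B(p,2K\e)$ be tangent to $\Gamma_a$ at $\xi$ from below. The ball $B(p,K\e/2)$ lies outside $\Omega$. By (P) and \eqref{Aprop}, $A\ge T'$ on $\bdw\cap B(p,2K\e)$. Hence $b_a$ dominates, in $\Omega\cap B(p,2K\e)$, the barrier of Lemma \ref{annulus} with $\lambda=2K$ and $r=\e$. This gives $|\partial_\nn b_a(\xi)|\ge T/\e$, and \eqref{slope} follows.

Put $W_a=v_a+C_2(2A-b_a)$. By \eqref{slope}, the part of $\Delta W_a$ carried by $\Gamma_a\cap D_\e$ is nonpositive. By \eqref{cvx},
\[
\Delta W_a\le f(v_a)+C_2\big(2f(A)-f(b_a)\big)\le f(W_a)\qquad\text{in }D_\e .
\]
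Thus $W=v+A+\sum_{a\in\mathcal A}W_a$ is a supersolution in $D_\e$.

\emph{Step 3: comparison.}
We show that $U\le CW$ on $\partial D_\e$, with $C$ independent of $j$. On $\bdw$ we have $U=0$. On $\Omega\cap\partial Z_2$ we have $U\le C\rho\le Cv$, by Hopf's lemma. It remains to consider points $x$ on the top or the side of the removed set. Choose $y\in F$ with $|x'-y'|=d(x)$.

If $d(x)\le K_1\e$, then $H(x)=K\e$ and $\dist(x,F)\ge K\e/2$. By \eqref{upper}, $U(x)\le2\tau(C_1\e)$. For some $a\in\mathcal A$, the point $x+\e a$ lies in $B(y+\e\nn_y,\e)$. By Lemma \ref{lower} with $\lambda=1$, $U(x)\le4v_a(x)$.

If $d(x)>K_1\e$, then $U(x)\le2\tau(2KC_1\e)$. Apply Lemma \ref{lower} with $\lambda=2K$, and \eqref{Aprop} with $z=y+2K\e\nn_y$. We obtain $U(x)\le4(2K)^nA(x)$.

By the comparison principle, $U\le CW$ in $D_\e$. The number of translates in $W$ does not depend on $j$, and each tends to $v$ as $j\to\infty$. Hence $U\le Cv$ in $Z_2$. The comparison principle extends this to $\Omega\setminus Z_2$.
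\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Cover $\bdw$ by finitely many closed sets $F_i$ of diameter at most $R$. Let $O$ be a neighborhood of $\mathcal S(u)$. Split the data $u|_{\Sigma_\beta}$ into the part lying over $\bdw\setminus O$ and the parts lying over $O\cap F_i$. Then $u$ is at most the sum of the corresponding solutions in $\Omega'_\beta$.

The first part has bounded mass as $\beta\to0$. Along a subsequence, its solution converges to a moderate solution below $u$. Letting $\beta\to0$ and then shrinking $O$, we obtain
\[
u\le u^*+\sum_iU_i,
\]
where $U_i$ is a solution vanishing outside $\mathcal S(u)\cap F_i$. If this set is empty, $U_i=0$.

Otherwise, let $v_i\le u^*$ be the supremum of the moderate solutions below $u$ which vanish outside $\mathcal S(u)\cap F_i$. By \eqref{dirac} and Proposition \ref{transl}, $U_i\le Cv_i$. Thus $u\le Cu^*$, and Proposition \ref{reduce} applies.
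\end{proof}

\begin{proof}[Proof of Corollary \ref{rough}]
The set of bounded measures $\nu\ge0$ with $u_\nu\le u$ is closed under weak limits and finite suprema. It contains $k\delta_y$ for $y\in\mathcal S(u)$. It also contains $\psi\mu(u)$ for every $\psi\in C_c(\bdw\setminus\mathcal S(u))$ with $0\le\psi\le1$. Hence it contains every bounded $\nu\ge0$ such that $\nu\le\mu(u)$ outside $\mathcal S(u)$. Conversely, every member of the set satisfies this inequality. So the set depends only on $(\mu(u),\mathcal S(u))$, and so does $u=u^*$.
\end{proof}

\section{Localization}
Throughout this section we assume that $1<q<q_c$, that $E_q$ is unbounded, and that
\begin{equation}\label{Cq}
\ell(t)M(t)\le K_0\qquad\text{for all }t\in E_q .
\end{equation}

\begin{theorem}\label{sup}
Under these assumptions every positive solution is $\sigma$-moderate.
\end{theorem}

If $q_*(f)<q_c$, then \eqref{Cq} holds for some $q<q_c$. Theorem \ref{sub} applies if $E_q$ is bounded, and Theorem \ref{sup} if it is not. This proves Theorem \ref{main}(i).

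\note{Notation 5.1}
Let $t_0\in E_q$ be large and put $r=C_0/M(t_0)$. By Lemma \ref{KO} and \eqref{Cq}, we can fix $C_0$ so that every nonnegative continuous subsolution in a ball of radius $r/2$ is at most $t_0$ at the center. Let $D=\Omega'_\beta$ and $\xi\in\partial D$, and put
\[
Q=D\cap B(\xi,4r),\qquad x_0=\xi+2r\nn_\xi .
\]
If $\varphi\ge0$ is a bounded function on $\partial D$ supported in $B(\xi,r)$, then $u_{Q,\varphi}$ denotes the solution in $Q$ with data $\varphi$ on $\partial D$ and $0$ on the sphere. Constants in this section do not depend on $t_0$, $\beta$, $\xi$ or $\varphi$.

\subsection{Local replacement of the boundary data}
\begin{proposition}\label{local}
For every continuous $\varphi$ as above there is a function $\psi$, with $0\le\psi\le\varphi$, such that
\[
\int_{\partial D}\psi\,dS\le Ct_0r^n,\qquad u_{Q,\varphi}\le Cu_{Q,\psi}\quad\text{in }Q\setminus B(\xi,3r).
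\]
\end{proposition}
\begin{proof}
Write $u=u_{Q,\varphi}$ and $T=u(x_0)$. We may assume $T>0$, and by the choice of $C_0$ we have $T\le t_0$. Let $\omega$ and $\omega^V$ be the harmonic measures of $Q$ at $x_0$ for $-\Delta$ and for $L^V=-\Delta+V(u)$. Put $\nu=\varphi\,\omega^V$. This measure has mass $T$.

Since $\omega^V\le\omega$, we have $\nu=\varphi'\omega$ with $0\le\varphi'\le\varphi$. On $\supp\varphi$, $\omega$ is comparable to $r^{-n}dS$. Hence $\int\varphi'\,dS\le Ct_0r^n$. We shall take $\psi=c_0\varphi'$ with $c_0$ small.

Let $h$ be the harmonic function in $Q$ with data $\varphi'$, so that $h(x_0)=T$. For $y\in\supp\varphi$ put
\[
a_s(y)=(r/s)^n\,\nu(B(y,s)),\qquad\delta_t(y)=\sup\{s>0:\ a_s(y)>t\},
\]
with $\sup\emptyset=0$. Since $s^na_s$ is nondecreasing and at most $Tr^n$,
\begin{equation}\label{scal}
\delta_t\le r(T/t)^{1/n},\qquad\delta_{\lambda t}\le\lambda^{-1/n}\delta_t\quad(\lambda\ge1).
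\end{equation}

Fix $y$. With $L$ as in Proposition \ref{harnack}, put $\kappa=1/(4L)$ and $s_k=(\kappa/32)^kr/20$. Among the balls $B(z,\kappa s_k)$ such that $B(z,2\kappa s_k)\subset D\cap B(y,4s_k)$, let $B_k$ be one on which $\inf u$ is largest. Denote this infimum by $U_k$, and put
\[
\alpha_k=\min\big(1,s_k^2V(U_k)\big),\qquad A_k=\sum_{j<k}\alpha_j .
\]

\note{Assertion 1} \emph{For every $k\ge0$, $\ a_{s_k}(y)\le CU_ke^{-cA_k}$.}

Let $\chi$ be a cutoff function equal to $1$ in $B(y,s_k)$ and supported in $B(y,5s_k/4)$. Put $w=u_{Q,\chi\varphi}$. Then $w\le u$, so $w$ is a supersolution for $L^V$. Apply Proposition \ref{harnack} to $w$, with radius $\kappa s_k$, at the points of $D\cap\partial B(y,2s_k)$. This gives $w\le\Lambda U_k$ on that sphere.

Let $p$ and $p^V$ be the harmonic measures of that sphere in $Q\setminus\bar B(y,2s_k)$, for $-\Delta$ and $L^V$. The $L^V$-harmonic function with data $\chi\varphi$ lies below $w$. Therefore
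\[
\nu(B(y,s_k))\le\Lambda U_k\,p^V(x_0),\qquad p(x_0)\le C(s_k/r)^n .
\]
For $0\le j\le k$ let $m_j$ be the supremum of $p^V/p$ in $Q\setminus B(y,8s_j)$. Since $m_k\le1$, it suffices to prove that $m_j\le(1-c\alpha_j)m_{j+1}$ for $j<k$.

In $Q\setminus\bar B(y,8s_{j+1})$, which contains $\frac32B_j$, the function $g=m_{j+1}p-p^V$ is nonnegative and satisfies $-\Delta g=V(u)p^V$. At each point of $B_j$,
\[
\text{either}\quad g\ge\tfrac12m_{j+1}p\qquad\text{or}\quad-\Delta g\ge\tfrac12\alpha_js_j^{-2}m_{j+1}p .
\]
One of these inequalities holds on half of $B_j$. In both cases superharmonicity, and Harnack's inequality for $p$, give $g\ge c\alpha_jm_{j+1}p$ in $B_j$.

Now compare $g$ with the capacitary potential of $B_j$ in $Q\setminus\bar B(y,8s_{j+1})$. By the boundary Harnack principle \cite{CFMS} for $\Delta$, the last inequality persists, with a smaller $c$, on $Q\cap\partial B(y,8s_j)$. By the maximum principle it persists outside that sphere. This proves Assertion 1.

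\note{Assertion 2} \emph{There is a constant $C_3$ such that, for every sequence $\sigma_i=2^i\sigma_0$ with $\sigma_0\ge t_0$,}
\[
\sum_{i\ge0}V(\sigma_i)\,\delta_{C_3\sigma_i}(y)^2\le C .
\]

Let $\sigma_i'\ge t_0$ be the largest $q$-record not exceeding $\sigma_i$. Then $V(\sigma_i)\le V(\sigma_i')(\sigma_i/\sigma_i')^{q-1}$. By \eqref{scal},
\[
V(\sigma_i)\delta_{C_3\sigma_i}^2\le V(\sigma_i')\delta_{C_3\sigma_i'}^2\,(\sigma_i'/\sigma_i)^{2/n-(q-1)},
\]
and the exponent is positive. So it suffices to bound the sum of $V(\sigma)\delta_{C_3\sigma}^2$ over the set $\mathcal R$ of distinct values $\sigma_i'$.

This set has a bounded number of points in each dyadic interval, and $V(\sigma)\sigma^{1-q}$ is nondecreasing on it. Consequently any finite sum of values of $V$ at points of $\mathcal R$ is at most $C$ times its largest term.

For $\sigma\in\mathcal R$ let $k=k(\sigma)$ be the first index with $U_k>\sigma$. For $s\ge s_0$ we have $a_s\le CT\le C\sigma$. For $j<k$ and $s\le s_j$, Assertion 1 gives
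\[
a_s\le C(s_j/s)^n\sigma e^{-cA_j}.
\]
Thus, if $C_3$ is large, $a_s\le C_3\sigma$ for all $s\ge s_k$. If no such $k$ exists, it follows that $\delta_{C_3\sigma}=0$. Otherwise, taking $j=k-1$ when $k\geq1$, we obtain
\[
\delta_{C_3\sigma}\le Cs_ke^{-cA_k/n}.
\]
Since $u>\sigma$ in $B_k$, Lemma \ref{KO} and \eqref{Cq} give $s_kM(\sigma)\le C$. Therefore $V(\sigma)s_k^2\le C\alpha_k$. Grouping the elements of $\mathcal R$ according to $k(\sigma)$, we find
\[
\sum_{\sigma\in\mathcal R}V(\sigma)\delta_{C_3\sigma}^2\le C\sum_k\alpha_ke^{-2cA_k/n}\le C ,
\]
because $0\le\alpha_k\le1$. This proves Assertion 2.

\note{Assertion 3} \emph{Let $G$ be the Green function of $Q$ with pole $x_0$. There is a constant $C_4$ such that}
\[
\int_{\{h>C_4t\}}G\,dx\le\frac Ct\int\delta_t^2\,d\nu\qquad\text{for }t\ge T.
\]

We have $h(x)\le Cr^n\int\rho_D(x)|x-y'|^{-N}d\nu(y')$. Let $y$ be a point of $\supp\varphi$ nearest to $x$. Summing over dyadic annuli gives $h(x)\le C\sup_{s>|x-y|}a_s(y)$.

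Hence, for large $C_4$, the set $\{h>C_4t\}$ is covered by balls $B(y,s)$ with $a_s(y)>2^nt$. By Harnack's inequality this set does not meet $B(x_0,r)$, so $G\le C\rho_Dr^{-n}$ on it. Choose disjoint balls $B(y_i,d_i)$ from the cover whose fivefold dilates still cover the set. Then
\[
\int_{\{h>C_4t\}}G\,dx\le Cr^{-n}\sum_id_i^{n+2}\le\frac Ct\sum_id_i^2\,\nu(B(y_i,d_i)).
\]
For $y\in B(y_i,d_i)\cap\supp\varphi$ we have $a_{2d_i}(y)>t$, so that $\delta_t(y)\ge d_i$. This proves Assertion 3.

\note{Conclusion} Put $t_i=2^{i-1}T$ for $i\ge1$, and $c_1=2c_0C_4$. Since $\int G\le Cr^2$, Assertion 3 gives
\[
\int_Qf(c_0h)G\,dx\le Cc_0\Big(TV(c_1T)r^2+\int\sum_{i\ge1}V(c_1t_i)\delta_{t_i}^2\,d\nu\Big).
\]
As $t_0$ is a $q$-record, $V(\sigma)r^2\le V(1)r^2+C_0^2(\sigma/t_0)^{q-1}$ for $\sigma\le t_0$. Recall that $T\le t_0$ and $q-1<2/n$. By \eqref{scal}, the first term and the terms with $c_1t_i\le t_0$ together contribute at most $CT(V(1)r^2+c_1^{q-1})$ to the bracket.

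For the other terms, take $c_1\le 1/C_3$. Then \eqref{scal} gives $\delta_{t_i}^2\le(C_3c_1)^{2/n}\delta_{C_3c_1t_i}^2$. By Assertion 2, they contribute at most $CTc_1^{2/n}$.

Thus, for $c_0$ small and $t_0$ large, $\int f(c_0h)G\le c_0T/2$. With $\psi=c_0\varphi'$ we have $u_{Q,\psi}\le c_0h$, and so
\[
u_{Q,\psi}(x_0)\ge c_0T-\int_Qf(c_0h)G\,dx\ge\tfrac12c_0\,u_{Q,\varphi}(x_0).
\]
In $Q\setminus B(\xi,3r/2)$ both solutions are at most $t_0$. They therefore solve Schr\"odinger equations with potentials between $0$ and $C_0^2r^{-2}$. They vanish on $\partial Q\setminus B(\xi,r)$. By the boundary Harnack principle for bounded potentials in Lipschitz domains \cite{CFZ}, each is comparable in $Q\setminus B(\xi,3r)$ to its value at $x_0$ times $r^{N-2}G$. The proposition follows.
\end{proof}

\subsection{From local to global comparison}
\begin{proof}[Proof of Theorem \ref{sup}]
Let $u$ be a positive solution in $\Omega$. Take a partition of unity $\{\theta_i\}$ on $\Sigma_\beta$, subordinate to balls $B(\xi_i,r)$. We can arrange that the indices fall into $m=m(N)$ classes, in each of which the balls $\bar B(\xi_i,4r)$ are disjoint. Put $\varphi_i=\theta_iu$, and let $Q_i$ and $\psi_i$ be as in Proposition \ref{local}.

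Fix a class $I$. Let $u_I$ and $v_I$ be the solutions in $D=\Omega'_\beta$ with data $\sum_I\varphi_i$ and $\sum_I\psi_i$. Put
\[
u'=\sum_Iu_{Q_i,\varphi_i},\qquad v'=\sum_Iu_{Q_i,\psi_i},
\]
each term being extended by zero. Then $u'\le u_I$ and $v'\le v_I\le u$.

With $C\ge1$ as in Proposition \ref{local}, the function $Cv'-u'$ is nonnegative near the spheres $\partial B(\xi_i,4r)$ and vanishes on and outside them. Hence $\Delta(Cv'-u')\ge Cf(v')-f(u')$ in $D$. By \eqref{cvx}, the function $z=u_I-u'-C(2v_I-v')$ satisfies
\begin{align*}
\Delta z&\ge f(u_I)-f(u')-C\big(2f(v_I)-f(v')\big)\\
&\ge f(u_I-u')-f\big(C(2v_I-v')\big).
\end{align*}
So $z_+$ is subharmonic. It vanishes on $\partial D$, because $u_I-u'$ does. Thus $z\le0$, and $u_I\le2Cv_I$ outside $\bigcup_IQ_i$. Summing over the classes,
\[
u\le2C\sum_Iv_I\qquad\text{where }\rho>4r+\beta .
\]

For fixed $t_0$, the data of $v_I$ have bounded mass as $\beta\to0$. Along a subsequence, $v_I$ converges to a moderate solution below $u$. Hence $u\le2Cm\,u^*$ where $\rho>4r$. Finally let $t_0\to\infty$ in $E_q$, so that $r\to0$. We obtain $u\le2Cm\,u^*$ in $\Omega$, and Proposition \ref{reduce} applies.
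\end{proof}

\section{Solutions which are not $\sigma$-moderate}
Assume that $q_*(f)>q_c$. Then there is $q>q_c$ such that $\ell M$ is unbounded on $E_q$. Put $a=2/(q-1)$, so that $a<n$, and fix $x_0\in\Omega$.

The next lemma replaces given boundary data by data on many small discs, without decreasing the solution appreciably at $x_0$. In total, the discs can carry very little moderate mass.

\begin{lemma}\label{refine}
Let $\varphi\in C(\bdw)$ be nonnegative, and let its solution $w$ satisfy $w(x_0)>c_0>0$. For every $\e>0$ there are a number $t$ with $r:=1/M(t)<\e$, points $\xi_1,\dots,\xi_J\in\supp\varphi$ at mutual distances greater than $4r$, and a continuous function $\tilde\varphi\ge0$ supported in $\bigcup B(\xi_i,r)$, such that
\[
Jtr^n<\e,\qquad\tilde w(x_0)>c_0 .
\]
Here $\tilde w$ is the solution with data $\tilde\varphi$.
\end{lemma}
\begin{proof}
We choose, in this order, large numbers $T\ge1$ and $R$, and then $t\in E_q$ with $t$ and $\ell(t)M(t)$ both large. Let $G$ be the solution of \eqref{ode} with $G(Rr)=tR^{-a}$.

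\emph{Behavior of $G$ for $s\ge Rr$.}
We have $G(s)\le tR^{-a}(Rr/s)^n$. Since $t$ is a $q$-record, $M(\sigma)\le r^{-1}(\sigma/t)^{1/a}$ for $1\le\sigma\le t$. Thus, as long as $G(s)\ge1$,
\[
sM(G(s))\le(Rr/s)^{n/a-1}.
\]
Hence $\int M(G)\,ds$ is bounded on this range, and $G(s)$ is comparable there to $R^{n-a}tr^ns^{-n}$. Define $s_*>Rr$ by $G(s_*)=2T$. Then
\begin{equation}\label{sstar}
s_*^n\approx R^{n-a}\,tr^n/T ,
\end{equation}
with constants independent of $T$, $R$ and $t$. Since $M(t)\ge M(1)t^{1/a}$ and $a<n$, we have $s_*\to0$ as $t\to\infty$. Also $s_*/r\to\infty$.

\emph{Behavior of $G$ for $r/8\le s\le Rr$.}
On this interval \eqref{ode} gives $\Psi_r(G(Rr),G(s))\le8nR$. On the other hand,
\[
\Psi_r(G(Rr),\infty)\ge\Psi_r(t,\infty)\ge\tfrac12\ell(t)M(t).
\]
So, if $\ell(t)M(t)$ is large, $t_1=G(r/8)$ is finite. Moreover there is a finite $T'$ with $\Psi_r(t_1,T')\ge B(16)$.

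\emph{The new data.}
Let $\{\xi_i\}$ be a maximal $s_*$-separated subset of $\supp\varphi$. By \eqref{sstar}, $Jtr^n\le CTR^{a-n}$, which is less than $\e$ for large $R$. Let $\tilde\varphi$ equal $T'$ on $\bdw\cap B(\xi_i,3r/4)$ for every $i$, and be supported in $\bigcup B(\xi_i,r)$.

Apply Lemma \ref{annulus} with center $\xi_i-\frac r8\nn_{\xi_i}$ and radii $r/16$ and $r/2$. This gives $\tilde w\ge t_1$ in $\Omega\cap \bar B(\xi_i,r/8)$. By comparison, $\tilde w\ge(G(r_{\xi_i})-T)_+$ in the rest of $\Omega$. By \eqref{incl}, $\tilde w\ge T$ in the ball of radius $s_*/4$ tangent to $\bdw$ at $\xi_i$.

The function $\min(\tilde w,T)$ is a supersolution for $-\Delta+V(T)$, and $s_*^2V(T)\le1$ for large $t$. By the weak Harnack inequality, $\tilde w(y+s_*\nn_y)\ge cT$ for all $y\in\supp\varphi$, with $c$ independent of $T$. We take $T\ge c^{-1}\max\varphi$.

Then $\tilde w$ dominates the solution in $\Omega'_{s_*}$ whose value at $y+s_*\nn_y$ is $\varphi(y)$. As $s_*\to0$ this solution converges to $w$. Hence $\tilde w(x_0)>c_0$ for large $t$.
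\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Start with $\varphi_0=1$, and let $c_0$ be half the value of its solution at $x_0$. Iterate Lemma \ref{refine}. At stage $k$ we obtain a number $t_k$, a radius $r_k=1/M(t_k)$, centers $\xi_{k,i}$ for $i\le J_k$, and a solution $w_k$. We can arrange that
\[
w_k(x_0)>c_0,\qquad r_{k+1}\le r_k/2,\qquad J_kt_kr_k^n\to0 .
\]
The data of all later stages are supported in $K_k=\bigcup_i\bar B(\xi_{k,i},2r_k)$. A subsequence of $\{w_k\}$ converges to a solution $u$ with $u(x_0)\ge c_0$. This solution vanishes on $\bdw\setminus K_k$ for every $k$.

Let $v=u_\nu\le u$ be moderate. Then $\nu$ is concentrated on each $K_k$. Drop the index $k$, and consider the disjoint balls $B_i=B(\xi_i+r\nn_{\xi_i},r/2)$. In $B_i$ we have $\mathbb P[\nu]\ge cr^{-n}\nu(\bar B(\xi_i,2r))$. Since $V(t)=r^{-2}$, we also have $v\le t+r^2f(v)$ everywhere. By \eqref{rep},
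\begin{align*}
\nu(\bdw)&\le\frac Cr\sum_i\int_{B_i}\big(v+\mathbb G[f(v)]\big)\,dx\\
&\le CJtr^n+C\int_{\{\rho<2r\}}f(v)\rho\,dx+\frac Cr\int_{\{\rho<2r\}}\mathbb G[f(v)]\,dx .
\end{align*}
As $k\to\infty$, the first term tends to $0$ by construction. The second does so because $f(v)\rho$ is integrable. The third does so because a Green potential has zero boundary trace. Hence $\nu=0$ and $v=0$.
\end{proof}

\note{Remark} We verify that every $Q\in(1,\infty)$ occurs as $q_*(f)$. Take a rapidly increasing sequence $\{t_j\}_{j\ge3}$. Let $\theta$ be smooth, with $0\le\theta\le1$, equal to $0$ on each $[2t_j,jt_j]$ and to $1$ outside $\bigcup[t_j,2jt_j]$. Define $f$ by
\[
f(t)=t^Q\ \text{ on }[0,t_3],\qquad tf''=(Q-1)\,\theta(t)f' .
\]
Then $f$ is convex and doubling, and $f(t)\le t^Q$. So $E_q$ is bounded for $q>Q$.

Between the exceptional intervals, $f'$ is a constant multiple of $t^{Q-1}$. We may therefore choose the $t_j$ inductively so large that $t_j\in E_{Q-(Q-1)/j}$ and $f'(t)\ge t^{(Q-1)/2}$ for large $t$. The latter inequality gives the Keller--Osserman condition. On $[t_j,jt_j]$ we have $V\le CV(t_j)$, whence $\ell(t_j)M(t_j)\ge c\log j$. Thus $\ell M$ is unbounded on $E_q$ for every $q<Q$, and $q_*(f)=Q$.

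For this $f$, all positive solutions are $\sigma$-moderate in dimensions $N<(Q+1)/(Q-1)$. The property fails in every bounded $C^2$ domain of dimension $N>(Q+1)/(Q-1)$.

\end{document}
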